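\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\dz}{\,dx\,dt}
\newcommand{\pcl}[1]{\lfloor #1\rfloor_{\rm par}}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\Lip}{Lip}

\title[Riesz potential bounds via $L^1$-contraction]{Riesz potential bounds for
degenerate\\ parabolic equations via $L^1$-contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kuusi and Mingione that
bounds the spatial gradient of solutions to degenerate parabolic equations of
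$p$-Laplacean type by the intrinsic Riesz potential of the datum. The proof
combines $L^1$-contraction with one De Giorgi iteration. It uses no gradient
continuity theory and no excess decay estimate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Results}

The subject of this paper is the pointwise size of the spatial gradient of
solutions to
\[
u_t-\divo(|Du|^{p-2}Du)=\mu\,,\qquad p\geq 2\,,
\]
and to the more general equations
\begin{equation}\label{maineq}
u_t-\divo a(x,t,Du)=\mu\qquad\text{in }\ \Omega_T=\Omega\times(-T,0)\,,
\end{equation}
with $\Omega\subset\er^n$ open and $n\geq2$. Fix $p\geq2$, $s\geq0$ and
$0<\nu\leq L$, and write $H(z):=(|z|^2+s^2)^{1/2}$. The Carath\'eodory vector
field $a$ is of class $C^1$ in $z$ and satisfies
\begin{equation}\label{asp}
\left\{
\begin{array}{c}
|a(x,t,z)|+|\partial_z a(x,t,z)|H(z)\leq LH(z)^{p-1}\\[4pt]
\langle\partial_z a(x,t,z)\xi,\xi\rangle\geq\nu H(z)^{p-2}|\xi|^2\\[4pt]
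|a(x,t,z)-a(x_0,t,z)|\leq L\omega(|x-x_0|)H(z)^{p-1}
\end{array}\right.
\end{equation}
for all $z,\xi\in\er^n$, $x,x_0\in\Omega$ and $t\in(-T,0)$. The function
$\omega\colon[0,\infty)\to[0,1]$ is nondecreasing and obeys the Dini condition
\begin{equation}\label{dini}
\int_0^1\omega(\varrho)\,\frac{d\varrho}{\varrho}<\infty\,.
\end{equation}
The dependence on $t$ is only measurable. These assumptions, taken from
\cite{KM}, are in force throughout.

\begin{remark}[Solutions and Lebesgue points]
An \emph{energy solution} is a distributional solution
$u\in C^0(-T,0;L^2(\Omega))\cap L^p(-T,0;W^{1,p}(\Omega))$ to \eqref{maineq}
with $\mu\in L^1$; we write $|\mu|(Q)=\int_Q|\mu|\dz$. General measures are
considered in Section \ref{measures}. The only property of a Lebesgue point
$(x_0,t_0)$ of $Du$ that we use is that the averages of $Du$ over
$B(x_0,\varrho)\times(t_0-\varrho^2,t_0)$ tend to $Du(x_0,t_0)$ as
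$\varrho\to0$.
\end{remark}

\subsection{The potential estimates}
Let $N:=n+2$. For $\lambda>0$, DiBenedetto's intrinsic cylinders \cite{DB} and
the corresponding Riesz potentials are
\begin{gather*}
Q_r^\lambda(x_0,t_0):=B(x_0,r)\times(t_0-\lambda^{2-p}r^2,t_0)\,,\\
{\bf I}_{1,\lambda}^\mu(x_0,t_0;r):=\int_0^r
\frac{|\mu|(Q_\varrho^\lambda(x_0,t_0))}{\varrho^{N-1}}\,\frac{d\varrho}{\varrho}\,.
\end{gather*}
We omit $\lambda$ when it equals $1$. Our purpose is to give a simple proof of
the following result of Kuusi and Mingione \cite[Theorem 1.1]{KM}.

\begin{theorem}[Intrinsic bound]\label{main1}
There are a constant $c\equiv c(n,p,\nu,L)>1$ and a radius
$R_0\equiv R_0(n,p,\nu,L,\omega(\cdot))>0$ with the following property. Let $u$
be an energy solution to \eqref{maineq}, let $(x_0,t_0)\in\Omega_T$ be a
Lebesgue point of $Du$, and let $Q_r^\lambda(x_0,t_0)\subset\Omega_T$ with
$r\leq R_0$. If
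\begin{equation}\label{hyp}
c\,{\bf I}_{1,\lambda}^\mu(x_0,t_0;r)
+c\left(\fint_{Q_r^\lambda(x_0,t_0)}(|Du|+s)^{p-1}\dz\right)^{1/(p-1)}\leq\lambda\,,
\end{equation}
then $|Du(x_0,t_0)|\leq\lambda$. If $a$ does not depend on $x$, one can take
$R_0=\infty$.
\end{theorem}

Two small improvements come with the proof. The constant $c$ does not depend on
$\omega(\cdot)$. Moreover, \eqref{asp}$_3$ is used only with $x_0$ equal to the
point under consideration, so that $a$ need not be continuous in $x$ anywhere
else.

As in \cite[Theorem 1.2]{KM}, a bound on standard cylinders follows.

\begin{theorem}[Bound on standard cylinders]\label{main2}
Let $u$, $(x_0,t_0)$ and $R_0$ be as in Theorem \ref{main1}. If
$Q_r(x_0,t_0)\subset\Omega_T$ and $r\leq R_0$, then, with
$c\equiv c(n,p,\nu,L)$,
\[
|Du(x_0,t_0)|\leq c\,{\bf I}_1^\mu(x_0,t_0;r)
+c\fint_{Q_r(x_0,t_0)}(|Du|+s+1)^{p-1}\dz\,.
\]
\end{theorem}

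\subsection{Measure data}\label{measures}
For $Q=B\times(t_1,t_2)$ let $\pcl{Q}:=\overline B\times[t_1,t_2)$. Let $\mu$ be
a signed Borel measure of finite total mass. Following \cite{BDGO,KM}, a
distributional solution $u$ to \eqref{maineq} is called a SOLA if it is the
limit in $L^{p-1}(-T,0;W^{1,p-1}(\Omega))$ of energy solutions $u_h$ with bounded
data $\mu_h$, where $\mu_h\to\mu$ weakly as measures and
\begin{equation}\label{sola}
\limsup_{h\to\infty}|\mu_h|(Q)\leq|\mu|(\pcl Q)
\end{equation}
for all bounded cylinders $Q\subset\Omega_T$. We also recover the part of
\cite[Theorem 1.5]{KM} that concerns pointwise bounds.

\begin{theorem}\label{main3}
Theorems \ref{main1} and \ref{main2} are valid for SOLA.
\end{theorem}

The gradient continuity and VMO criteria of \cite{KM} are separate results, and
we do not treat them here.

\subsection{Comparison with earlier proofs}
Gradient bounds by Riesz potentials were obtained for $p=2$ by Mingione
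\cite{Min} and by Duzaar and Mingione \cite{DM}, the latter paper including
parabolic equations. For $p>2$ the elliptic estimate is due to Kuusi and
Mingione \cite{KMell}. The parabolic one \cite{KM} improved on their earlier
bound by Wolff potentials \cite{KMW}. For $p<2$ see \cite{KMpisa,DZ}.

The only previous proof of Theorem \ref{main1} known to us is the original one.
It controls the mean oscillation of $Du$ along a chain of cylinders, and for
this it needs
\begin{itemize}
\item the gradient H\"older theory of DiBenedetto and Friedman \cite{DF} for the
frozen equation, refined in \cite{KMW,KMpisa} to a conditional excess decay
estimate;
\item gradient boundedness and continuity for homogeneous equations with Dini
coefficients \cite{KMjmpa};
\item gradient comparison estimates of Boccardo--Gallou\"et type, which are
sublinear in $\mu$, and linear versions of them at the scales where the gradient
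of the previous comparison map is bounded from below;
\item an exit time argument producing these lower bounds, and a double induction.
\end{itemize}
Linearization at nondegenerate scales also underlies recent elliptic work such
as \cite{Ba}. None of the four items is used below. Besides the Sobolev and
Poincar\'e inequalities, we take for granted only the chain rule for weak
solutions and the solvability of monotone Cauchy--Dirichlet problems. Both are
stated in Section \ref{notation}.

\subsection{Techniques}
Scale so that $\lambda=1$, and suppose for the moment that $a$ does not depend
on $x$. Let $v$ solve the homogeneous equation in
$Q_\varrho=B_\varrho\times(-\varrho^2,0)$ with the boundary values of $u$.
However degenerate the equation is, $L^1$-contraction gives
\begin{equation}\label{idea1}
\sup_t\frac1{\varrho^{N-1}}\int_{B_\varrho}|u-v|\,dx
\leq\frac{|\mu|(Q_\varrho)}{\varrho^{N-1}}\,.
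\end{equation}
The right hand side is exactly the quantity summed by the Riesz potential. So
nothing has to be linearized, provided we compare functions rather than
gradients.

To return to gradients we prove, in Proposition \ref{key}, that if $v$ has
bounded mean energy and $g$ is \emph{any} function with $|Dg|\leq k$, where
$1/2\leq k\leq1$, then
\begin{equation}\label{idea2}
\sup_{Q_{\varrho/2}}|Dv|\leq k+\frac c\varrho\fint_{Q_\varrho}|v-g|\dz\,.
\end{equation}
The proof involves only the set $\{|Dv|>k\}$, where the equation does not
degenerate. What matters is that the coefficient of $k$ is one and that the
error is linear. We take as $g$ the comparison map of the preceding scale. By
\eqref{idea1} and \eqref{idea2}, the Lipschitz constants of successive
comparison maps then grow by summable amounts, and Theorem \ref{main1} follows.

Several ingredients are borrowed. Inequality \eqref{idea1} is classical, and is
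an auxiliary step in \cite{KMW,KM}. The use of two comparison maps, one removing
$\mu$ and one freezing $x$, follows \cite{DM,KM}. Raising a level by summable
increments along shrinking scales is the idea of Kilpel\"ainen and Mal\'y
\cite{KiMa}, which was brought to the gradient level in \cite{Min}. That
Lipschitz bounds depend only on the behavior of the equation at large gradients
is familiar from Chipot and Evans \cite{CE}. Distances from affine functions are
used for gradient potential estimates for nonlocal equations in \cite{DKLN}.
Lemmas \ref{energy} and \ref{degiorgi} are a version of the classical gradient
bound \cite[Chapter VIII]{DB}, and the weighted means in Lemma \ref{wenergy} come
from \cite{GS}. Our contribution is \eqref{idea2} and its coupling with
\eqref{idea1}.

\section{Preparations}

\subsection{Notation and standard tools}\label{notation}
Unless otherwise stated, $c\geq1$ denotes a constant depending only on
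$n,p,\nu,L$. Suprema of functions are essential suprema, $p':=p/(p-1)$, and
$D_e$ is the derivative in the direction $e$. We write $B_\varrho:=B(0,\varrho)$
and $Q_\varrho:=B_\varrho\times(-\varrho^2,0)$, and we set
\begin{gather*}
[f]_\varrho:=\sup_{-\varrho^2<t<0}\frac1{\varrho^{N-1}}\int_{B_\varrho}|f(x,t)|\,dx\,,\\
\Lip_k(Q_\varrho):=\{g\in L^1(-\varrho^2,0;W^{1,1}(B_\varrho)):|Dg|\leq k\text{ a.e.}\}\,.
\end{gather*}
No time regularity is required of $g$. For $Q=B\times(t_1,t_2)$, with $B$ a
ball, let
\[
\V(Q):=C^0([t_1,t_2];L^2(B))\cap L^p(t_1,t_2;W^{1,p}(B))\,.
\]
A \emph{cut-off function in $Q_\tau$} is a smooth function
$\eta\colon\overline{Q_\tau}\to[0,1]$ that vanishes near the parabolic boundary
$\partial_{\rm par}Q_\tau$; it is extended by zero to larger cylinders. We call
it a cut-off function \emph{for} $Q_\varrho\subset Q_\tau$ if in addition
$\eta=1$ on $Q_\varrho$ and $|D\eta|^2+|\eta_t|\leq c(\tau-\varrho)^{-2}$.

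\subsubsection*{Monotonicity}
Integrating \eqref{asp}$_2$ along a segment gives the usual inequalities
\begin{equation}\label{mono}
\begin{split}
c\,\langle a(x,t,z_1)-a(x,t,z_2),z_1-z_2\rangle
&\geq(H(z_1)+H(z_2))^{p-2}|z_1-z_2|^2\\
&\geq|z_1-z_2|^p\,.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{coer}
\langle a(x,t,z),z\rangle\geq c^{-1}|z|^p-Ls^{p-1}|z|\,.
\end{equation}

\subsubsection*{Scaling}
If $u$ solves \eqref{maineq} in $Q_r^\lambda(x_0,t_0)$, then
\begin{equation}\label{scaling}
\tilde u(x,t):=(\lambda r)^{-1}u(x_0+rx,t_0+\lambda^{2-p}r^2t)
\end{equation}
solves an equation of the same type in $Q_1$, and $D\tilde u=Du/\lambda$ at
corresponding points. The new vector field is
$\lambda^{1-p}a(x_0+rx,t_0+\lambda^{2-p}r^2t,\lambda z)$. The constants $\nu,L$
are unchanged, while
\begin{equation}\label{scaling2}
\tilde s=\frac s\lambda\,,\qquad\tilde\omega(\varrho)=\omega(r\varrho)\,,\qquad
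|\tilde\mu|(Q_\varrho)=\frac{|\mu|(Q^\lambda_{r\varrho}(x_0,t_0))}{\lambda r^{N-1}}\,.
\end{equation}
When $\lambda=1$ and $(x_0,t_0)=(0,0)$, any function $f$ rescaled in this way
satisfies $[\tilde f]_\varrho=[f]_{r\varrho}$.

\subsubsection*{Sobolev inequality}
We fix $d:=n+p\geq4$. For $q\in\{2,p\}$ the space $W^{1,q}_0(B_1)$ embeds in
$L^{qd/(d-q)}(B_1)$. H\"older's inequality on each time slice therefore gives
\begin{equation}\label{sob}
\int_{Q_1}|F|^q|G|^{q/d}\dz\leq c\int_{Q_1}|DF|^q\dz
\left(\sup_t\int_{B_1}|G|\,dx\right)^{q/d}
\end{equation}
for $F\in L^q(-1,0;W^{1,q}_0(B_1))$ and measurable $G$.

\subsubsection*{Chain rule}
Let $Q=B\times(t_1,t_2)$ and let $y\in\V(Q)$ satisfy $y_t=\divo F+f$ with
$F\in L^{p'}(Q;\er^n)$ and $f\in L^1(Q)$. Let $\varphi\in C^1(\overline Q)$, and
let $\Phi\in C^1(\er)$ have a Lipschitz, piecewise $C^1$ derivative. Assume that
$\Phi'$ is bounded or that $f\in L^{p'}(Q)$. Assume also that either $\varphi$
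vanishes near the lateral boundary, or $\Phi'(0)=0$ and $y$ has zero lateral
trace. Testing with $\Phi'(y)\varphi$, by means of Steklov averages, gives for
$t_1<\tau\leq t_2$
\begin{multline}\label{chain}
\int_B\Phi(y)\varphi\,dx\,\Big|_{t_1}^{\tau}
+\int_{t_1}^\tau\!\int_B\Phi''(y)\langle F,Dy\rangle\varphi\dz\\
=\int_{t_1}^\tau\!\int_B
\big(\Phi(y)\varphi_t-\Phi'(y)\langle F,D\varphi\rangle+\Phi'(y)f\varphi\big)\dz\,.
\end{multline}
For estimates in $L^1$ we use $\Phi_\gamma(y):=(\gamma^2+y^2)^{1/2}$, $\gamma>0$,
which satisfies
\begin{equation}\label{Phi}
|y|\leq\Phi_\gamma(y)\leq|y|+\gamma\,,\qquad|\Phi_\gamma'|\leq1\,,\qquad
0\leq\Phi_\gamma''\leq1/\gamma\,.
\end{equation}

\subsubsection*{Solvability}
Let $b(x,t,z)$ be a Carath\'eodory vector field such that, for some $C$,
\[
|b(x,t,z)|\leq C(1+|z|^{p-1})\,,\qquad
C\langle b(x,t,z_1)-b(x,t,z_2),z_1-z_2\rangle\geq|z_1-z_2|^p\,.
\]
Let $U\in\V(Q)$ with $U_t\in L^{p'}(t_1,t_2;W^{-1,p'}(B))$. Then there is a
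solution $w\in\V(Q)$ to $w_t=\divo b(x,t,Dw)$ with $w=U$ on
$\partial_{\rm par}Q$, in the sense that $w-U$ has zero lateral trace and
vanishes at $t=t_1$. This is the existence theorem for monotone evolution
equations \cite[Proposition III.4.1]{Sh}, applied to the unknown $w-U$; see also
\cite[Chapter 2]{Li}.

\subsection{Comparison maps}\label{maps}
In the rest of Section 2 the vector field $a$ satisfies \eqref{asp} in $Q_1$,
with $x_0=0$ and $s\leq1$. Let $u\in\V(Q_1)$ solve \eqref{maineq} in $Q_1$ with
$\mu\in L^1(Q_1)$, and let $\gamma>0$ be such that
\begin{equation}\label{gamma}
|\mu|(Q_1)+\omega(1)\leq\gamma\leq1\,.
\end{equation}
For $0<h<1/2$ let $f^h(x,t):=h^{-1}\int_{t-h}^tf(x,\tau)\,d\tau$. We define
$w\in\V(Q_{1/2})$, and then $v\in\V(Q_{1/4})$, by
\begin{equation}\label{CDw}
\begin{cases}
w_t-\divo a(x,t,Dw)=0&\text{in }Q_{1/2}\\
w=u^h&\text{on }\partial_{\rm par}Q_{1/2}
\end{cases}
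\end{equation}
and
\begin{equation}\label{CDv}
\begin{cases}
v_t-\divo\big(a(0,t,Dv)+\gamma^2Dv\big)=0&\text{in }Q_{1/4}\\
v=w&\text{on }\partial_{\rm par}Q_{1/4}\,.
\end{cases}
\end{equation}
The two regularizations are technical. We use $u^h$ because its time derivative
lies in $L^p$, which makes \eqref{CDw} solvable; $h$ will be fixed in Lemma
\ref{contraction}. The term $\gamma^2Dv$ will allow us to differentiate
\eqref{CDv}.

\subsection{A priori estimates for the frozen equation}
In this subsection $v$ is any solution to
\begin{equation}\label{frozen}
v_t-\divo\big(a(0,t,Dv)+\eps Dv\big)=0\,,\qquad0<\eps\leq1\,.
\end{equation}
No constant depends on $\eps$.

\begin{lemma}\label{energy}
Let $v\in\V(Q_1)$ solve \eqref{frozen}, let $|e|=1$ and $l\geq1/2$, and set
$y:=(D_ev-l)_+$. Then $Dy\in L^2(Q_\varrho)$ for all $\varrho<1$, and for every
cut-off function $\eta$ in $Q_1$
\begin{multline}\label{cacc}
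\sup_t\int_{B_1}y^2\eta^2\,dx+\int_{Q_1}|Dv|^{p-2}|Dy|^2\eta^2\dz\\
\leq c\int_{Q_1}|Dv|^{p-2}y^2\big(|D\eta|^2+\eta|\eta_t|\big)\dz\,.
\end{multline}
\end{lemma}

\begin{proof}
The difference quotient $v_\sigma:=(v(x+\sigma e,t)-v(x,t))/\sigma$ solves
$\partial_tv_\sigma=\divo(A_\sigma Dv_\sigma)$, where
\[
A_\sigma:=\eps I+\int_0^1\partial_za(0,t,Dv+\theta\sigma Dv_\sigma)\,d\theta\,.
\]
Put $W_\sigma:=\eps+\int_0^1H(Dv+\theta\sigma Dv_\sigma)^{p-2}\,d\theta$. By
\eqref{asp}, $|A_\sigma|\leq cW_\sigma$ and
$c\langle A_\sigma\xi,\xi\rangle\geq W_\sigma|\xi|^2$. Let
$y_\sigma:=(v_\sigma-l)_+$. Formula \eqref{chain} with
$\Phi=\frac12(\,\cdot\,-l)_+^2$ and $\varphi=\eta^2$, followed by Young's
inequality, gives for small $\sigma>0$
\[
\sup_t\int_{B_1}y_\sigma^2\eta^2\,dx+\int_{Q_1}W_\sigma|Dy_\sigma|^2\eta^2\dz
\leq c\int_{Q_1}y_\sigma^2\big(W_\sigma|D\eta|^2+\eta|\eta_t|\big)\dz\,.
\]
Let $\sigma\to0$. On each $Q_\varrho$ with $\varrho<1$ we have $y_\sigma\to y$ in
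$L^p$ and $W_\sigma\to W:=\eps+H(Dv)^{p-2}$ in $L^{p/(p-2)}$ (if $p=2$, then
$W_\sigma=W$ is constant). Hence the right hand side converges. Since
$W_\sigma\geq\eps$ and $\eta$ is arbitrary, $Dy_\sigma\rightharpoonup Dy$ in
$L^2(Q_\varrho)$. For fixed $K$ it follows that
\[
\min\{W_\sigma,K\}^{1/2}Dy_\sigma\rightharpoonup\min\{W,K\}^{1/2}Dy
\qquad\text{in }L^2(Q_\varrho)\,.
\]
Using lower semicontinuity and then letting $K\to\infty$, we obtain the above
inequality with $y,W$ in place of $y_\sigma,W_\sigma$. Finally,
$W\geq|Dv|^{p-2}$ everywhere, and $1+W\leq c|Dv|^{p-2}$ on $\{y>0\}$ because
$|Dv|\geq1/2$ there.
\end{proof}

Given an orthonormal basis $e_1,\dots,e_n$ of $\er^n$, we put
\[
\mathcal E:=\{\pm e_1,\dots,\pm e_n\}\,,\qquad M:=\max_{e\in\mathcal E}D_ev\,,
\]
so that $M\leq|Dv|\leq\sqrt nM$.

\begin{lemma}\label{degiorgi}
Let $v\in\V(Q_1)$ solve \eqref{frozen}. If $k\geq1/2$ and
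$1/2\leq\varrho<\tau\leq1$, then
\[
\sup_{Q_\varrho}\,(M-k)_+^2\leq\frac c{(\tau-\varrho)^{d+2}}
\int_{Q_\tau}M^{p-2}(M-k)_+^2\dz\,.
\]
\end{lemma}

\begin{proof}
For $\theta>0$ and $i\geq0$ set $\varrho_i:=\varrho+2^{-i}(\tau-\varrho)$,
$l_i:=k+(1-2^{-i})\theta$ and
\[
f_i:=(M-l_i)_+\,,\qquad Y_i:=\int_{Q_{\varrho_i}}M^{p-2}f_i^2\dz<\infty\,.
\]
Let $\eta$ be a cut-off function for $Q_{\varrho_{i+1}}\subset Q_{\varrho_i}$,
and let
\[
F:=M^{(p-2)/2}f_i\eta=(l_i+f_i)^{(p-2)/2}f_i\eta\,,\qquad G:=f_i^2\eta^2\,.
\]
As $f_i\leq M$, we have $|DF|\leq cM^{(p-2)/2}(|Df_i|\eta+f_i|D\eta|)$. Moreover,
$f_i$ is the maximum of the functions $(D_ev-l_i)_+$, $e\in\mathcal E$. Summing
\eqref{cacc} over $\mathcal E$ therefore yields
\[
\sup_t\int_{B_1}G\,dx+\int_{Q_1}|DF|^2\dz\leq\frac{c\,4^iY_i}{(\tau-\varrho)^2}\,.
\]
Where $f_{i+1}>0$ we have $f_i\geq2^{-i-1}\theta$. Hence \eqref{sob} with $q=2$,
together with $d\geq4$, gives
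\[
Y_{i+1}\leq\Big(\frac{2^{i+1}}\theta\Big)^{4/d}\int_{Q_1}F^2G^{2/d}\dz
\leq\bar c\,16^i\left(\frac{Y_i}{\theta^2(\tau-\varrho)^{d+2}}\right)^{2/d}Y_i
\]
with $\bar c\equiv\bar c(n,p,\nu,L)$. Suppose that
$\theta^2\geq(4^d\bar c)^{d/2}(\tau-\varrho)^{-d-2}Y_0$. Then
$Y_i\leq4^{-di}Y_0$ by induction, and so $M\leq k+\theta$ a.e.\ in $Q_\varrho$.
\end{proof}

We come to the main point of the paper.

\begin{prop}[Stability of the Lipschitz constant]\label{key}
Let $0<R\leq1$ and let $v\in\V(Q_R)$ solve \eqref{frozen}, with
$\fint_{Q_R}|Dv|^p\dz\leq\Lambda$. If $1/2\leq k\leq1$ and $g\in\Lip_k(Q_R)$,
then
\[
\sup_{Q_{R/2}}|Dv|\leq k+\frac cR\fint_{Q_R}|v-g|\dz\,,\qquad
c\equiv c(n,p,\nu,L,\Lambda)\,.
\]
\end{prop}

\begin{proof}
By scaling we may take $R=1$. In this proof constants may depend on $\Lambda$.
Fix an orthonormal basis and set
\[
m:=\int_{Q_1}|v-g|\dz\,,\qquad\beta(\varrho):=\sup_{Q_\varrho}\,(M-k)_+\,.
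\]
Lemma \ref{degiorgi} with radii $3/4$ and $1$ gives $\beta(3/4)\leq c$. Thus
\begin{equation}\label{weights}
1/2\leq M\leq|Dv|\leq c\qquad\text{a.e.\ in }Q_{3/4}\cap\{M>k\}\,,
\end{equation}
and inside $Q_{3/4}$ the weights in Lemmas \ref{energy} and \ref{degiorgi} can be
dropped. We claim that
\begin{equation}\label{claim}
\beta(\varrho)^2\leq\frac{c\,m\,\beta(\tau)}{(\tau-\varrho)^{d+4}}
\qquad\text{for }\ \frac12\leq\varrho<\tau\leq\frac34\,.
\end{equation}

We may assume that $\beta:=\beta(\tau)>0$. Let
$\Theta:=\max\{-\beta,\min\{v-g,\beta\}\}$, so that
$\int_{Q_1}\Theta^2\dz\leq\beta m$. For $e\in\mathcal E$ and $y:=(D_ev-k)_+$ we
have
\begin{equation}\label{pointwise}
y^2\leq y\,D_e\Theta+\beta|v-g|\qquad\text{a.e.\ in }Q_\tau\,.
\end{equation}
Indeed, where $|v-g|<\beta$ we have $D_e\Theta=D_ev-D_eg\geq D_ev-k$, and so
$yD_e\Theta\geq y^2$. Almost everywhere else $D_e\Theta=0$ and
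$y^2\leq\beta^2\leq\beta|v-g|$.

Let $\eta$ be a cut-off function for $Q_{(\varrho+\tau)/2}\subset Q_\tau$, and
let $J_e:=\int_{Q_\tau}y^2\eta^2\dz$. By \eqref{weights} and \eqref{cacc}, the
latter applied with $\eta^2$ in place of $\eta$,
\[
\int_{Q_\tau}|D(y\eta^2)|^2\dz\leq\frac{c\,J_e}{(\tau-\varrho)^2}\,.
\]
Multiply \eqref{pointwise} by $\eta^2$, integrate by parts in space, and use the
Cauchy--Schwarz inequality. This gives
\[
J_e\leq-\int_{Q_\tau}\Theta\,D_e(y\eta^2)\dz+\beta m
\leq\frac{c\,(\beta m)^{1/2}J_e^{1/2}}{\tau-\varrho}+\beta m\,,
\]
whence $J_e\leq c(\tau-\varrho)^{-2}\beta m$. On the other hand, Lemma
\ref{degiorgi} with radii $\varrho$ and $(\varrho+\tau)/2$, together with
\eqref{weights}, gives
$\beta(\varrho)^2\leq c(\tau-\varrho)^{-d-2}\sum_{e\in\mathcal E}J_e$. This proves
\eqref{claim}.

Now let $\varrho_i:=3/4-2^{-i-2}$ and
$S:=\sup_{i\geq0}2^{-(d+4)i}\beta(\varrho_i)$, which is finite. Applying
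\eqref{claim} to $\varrho_i<\varrho_{i+1}$ and multiplying by $2^{-2(d+4)i}$, we
get $S^2\leq cmS$. Hence $\beta(1/2)\leq S\leq cm$, and in particular
$D_{e_1}v\leq k+cm$ a.e.\ in $Q_{1/2}$. The constant does not depend on the
basis. Letting $e_1$ run through a countable dense subset of the unit sphere
completes the proof.
\end{proof}

\subsection{Comparison estimates}
We return to the functions $u,w,v$ and the number $\gamma$ of Section
\ref{maps}.

\begin{lemma}[$L^1$-contraction]\label{contraction}
If $h$ is small enough, then $[u-w]_{1/2}\leq c\gamma$.
\end{lemma}

\begin{proof}
The function $y:=u^h-w$ vanishes on $\partial_{\rm par}Q_{1/2}$ and solves
$y_t=\divo F+\mu^h$, where
\[
F:=a(x,t,Du^h)-a(x,t,Dw)+Z_h\,,\qquad Z_h:=\big(a(\cdot,Du)\big)^h-a(\cdot,Du^h)\,.
\]
By \eqref{mono} and Young's inequality, $\langle F,Dy\rangle\geq-c|Z_h|^{p'}$.
Therefore \eqref{chain} with $\Phi=\Phi_\gamma$ and $\varphi=1$, together with
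\eqref{Phi}, gives
\[
\sup_t\int_{B_{1/2}}|y|\,dx\leq\gamma|B_{1/2}|
+\frac c\gamma\int_{Q_{1/2}}|Z_h|^{p'}\dz+|\mu|(Q_1)\,.
\]
As $h\to0$ we have $Du^h\to Du$ in $L^p(Q_{1/2})$. Thus both terms in $Z_h$
converge to $a(\cdot,Du)$ in $L^{p'}(Q_{1/2})$, and $Z_h\to0$ in this space.
Also $[u-u^h]_{1/2}\to0$, because $u\in C^0([-1,0];L^2(B_1))$. The assertion now
follows from \eqref{gamma}.
\end{proof}

From now on such an $h$ is fixed.

\begin{lemma}\label{wenergy}
If $[u-g]_1\leq1$ for some $g\in\Lip_1(Q_1)$, then
$\int_{Q_{1/4}}|Dw|^p\dz\leq c$.
\end{lemma}

\begin{proof}
Take a cut-off function for $Q_{1/4}\subset Q_{1/2}$ of the form
$\eta(x,t)=\chi(x)\zeta(t)$, with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/4}$. Set
$\ell:=p(d+1)$ and
\[
\bar w(t):=\frac{\int_{B_{1/2}}w(x,t)\chi^\ell\,dx}{\int_{B_{1/2}}\chi^\ell\,dx}\,,
\qquad y:=w-\bar w\,,\qquad X:=\int_{Q_{1/2}}|y|^p\eta^{pd}\dz<\infty\,.
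\]
Since $|g(x,t)-g(0,t)|\leq1$, Lemma \ref{contraction} shows that for a.e.\ $t$
\begin{equation}\label{slice}
\int_{B_{1/2}}|y(x,t)|\,dx\leq c\int_{B_{1/2}}|w(x,t)-g(0,t)|\,dx\leq c\,.
\end{equation}
Testing \eqref{CDw} with $\chi^\ell$ shows that $\bar w'\in L^{p'}$. We apply
\eqref{chain} to $y_t=\divo a(x,t,Dw)-\bar w'$, with $\Phi(y)=y^2/2$ and
$\varphi=\eta^\ell$. The term containing $\bar w'$ vanishes, because
$\int y\chi^\ell\,dx=0$. By \eqref{coer}, \eqref{asp}$_1$ and $s\leq1$ we obtain
\[
\int_{Q_{1/2}}|Dw|^p\eta^\ell\dz
\leq c+c\int_{Q_{1/2}}\big(y^2+|y||Dw|^{p-1}\big)\eta^{\ell-1}\dz\,.
\]
As $p\geq2$ and $\ell-p=pd$, Young's inequality turns this into
\begin{equation}\label{caccw}
\int_{Q_{1/2}}|Dw|^p\eta^\ell\dz\leq c(1+X)\,.
\end{equation}
Now use in turn H\"older's inequality, \eqref{sob} with $q=p$ together with
\eqref{slice}, and \eqref{caccw}:
\begin{align*}
X^{1+1/d}&\leq c\int_{Q_{1/2}}|y\eta^{d+1}|^p|y|^{p/d}\dz\\
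&\leq c\int_{Q_{1/2}}|D(y\eta^{d+1})|^p\dz\leq c(1+X)\,.
\end{align*}
Hence $X\leq c$, and \eqref{caccw} gives the assertion.
\end{proof}

The next statement carries us from one scale to the following one. Note that
the new error in \eqref{stepout} does not depend on the old one.

\begin{prop}[One step]\label{step}
There is $c_1\equiv c_1(n,p,\nu,L)\geq1$ with the following property. Let
$u\in\V(Q_1)$ solve \eqref{maineq} and let $\gamma>0$ satisfy \eqref{gamma}.
Suppose that
\[
g\in\Lip_k(Q_1)\,,\qquad1/2\leq k\leq1\,,\qquad[u-g]_1\leq E\leq1\,.
\]
Then there is a function $v$ such that
\begin{equation}\label{stepout}
v\in\Lip_{k+c_1(E+\gamma)}(Q_{1/8})\qquad\text{and}\qquad[u-v]_{1/8}\leq c_1\gamma\,.
\end{equation}
\end{prop}

\begin{proof}
Take $v$ from \eqref{CDv}. The function $y:=v-w$ vanishes on
$\partial_{\rm par}Q_{1/4}$ and solves $y_t=\divo F$, where
\[
F:=\big(a(0,t,Dv)-a(0,t,Dw)\big)+\big(a(0,t,Dw)-a(x,t,Dw)\big)+\gamma^2Dv\,.
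\]
By \eqref{mono}, \eqref{asp}$_3$, the bound $\omega(1)\leq\gamma$ and Young's
inequality,
\begin{align*}
\langle F,Dy\rangle&\geq c^{-1}(H(Dv)+H(Dw))^{p-2}|Dy|^2
-L\gamma H(Dw)^{p-1}|Dy|-\gamma^2|Dw|^2\\
&\geq c^{-1}|Dy|^p-c\gamma^2(1+|Dw|^p)\,.
\end{align*}
Formula \eqref{chain} with $\Phi(y)=y^2/2$ and $\varphi=1$, and Lemma
\ref{wenergy}, now give
\[
\sup_t\int_{B_{1/4}}|v-w|^2\,dx+\int_{Q_{1/4}}|Dv-Dw|^p\dz\leq c\gamma^2\,.
\]
Together with Lemmas \ref{contraction} and \ref{wenergy}, this implies
\[
[u-v]_{1/4}\leq c\gamma\,,\qquad\fint_{Q_{1/4}}|Dv|^p\dz\leq c\,,\qquad
\fint_{Q_{1/4}}|v-g|\dz\leq c(E+\gamma)\,.
\]
It remains to apply Proposition \ref{key} with $R=1/4$ and $\eps=\gamma^2$.
\end{proof}

Finally, to start the iteration, we compare $u$ with a constant. The setting of
Section \ref{maps} is not needed for this.

\begin{lemma}\label{start}
There is $c_0\equiv c_0(n,p,\nu,L)\geq1$ with the following property. If
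$u\in\V(Q_{1/2})$ solves \eqref{maineq}, $0<\gamma\leq1$ and
\[
\left(\fint_{Q_{1/2}}(|Du|+s)^{p-1}\dz\right)^{1/(p-1)}+|\mu|(Q_{1/2})\leq\gamma\,,
\]
then $[u-g]_{1/4}\leq c_0\gamma$ for some constant $g$.
\end{lemma}

\begin{proof}
We have $s\leq\gamma$ and $\fint_{Q_{1/2}}|Du|\dz\leq\gamma$. Choose
$t_1\in(-1/4,-1/16)$ such that $\int_{B_{1/2}}|Du(x,t_1)|\,dx\leq c\gamma$. Let
$g$ be the mean of $u(\cdot,t_1)$ over $B_{1/2}$ and let $y:=u-g$. By Poincar\'e's
inequality, $\int_{B_{1/2}}\Phi_\gamma(y(x,t_1))\,dx\leq c\gamma$. Apply
\eqref{chain} from the time $t_1$, with $\Phi=\Phi_\gamma$ and a fixed
$\varphi\in C_c^\infty(B_{1/2};[0,1])$ equal to $1$ on $B_{1/4}$. By \eqref{Phi}
and \eqref{coer}, for $t_1<\tau<0$,
\[
\int_{B_{1/4}}|y(x,\tau)|\,dx\leq c\gamma
+c\int_{Q_{1/2}}\Big(\frac{s^{p-1}}\gamma|Du|+H(Du)^{p-1}\Big)\dz+|\mu|(Q_{1/2})\,.
\]
The right hand side is at most $c\gamma+c\gamma^{p-1}\leq c\gamma$.
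\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

\subsection{Proof of Theorem \ref{main1}}\label{proof1}
We iterate Proposition \ref{step} along the radii $r_j:=8^{-j}/4$, $j\geq0$.

\subsection*{Step 1: Constants and normalization}
With $c_0$ and $c_1$ as in Lemma \ref{start} and Proposition \ref{step}, let
\[
\delta:=\frac1{2^{N+2}c_1(c_0+c_1+1)}\,.
\]
We prove the theorem with $c:=1/\delta$, and with $R_0$ chosen by \eqref{dini} so
that $\int_0^{R_0}\omega(\varrho)\,d\varrho/\varrho\leq\delta$. If $a$ does not
depend on $x$, we take $\omega\equiv0$ and $R_0=\infty$.

Perform the scaling \eqref{scaling} and drop the tildes. By \eqref{hyp} and
\eqref{scaling2},
\begin{equation}\label{small}
{\bf I}_1^\mu(0,0;1)+\left(\fint_{Q_1}(|Du|+s)^{p-1}\dz\right)^{1/(p-1)}\leq\delta\,,
\qquad\int_0^1\omega(\varrho)\,\frac{d\varrho}\varrho\leq\delta\,.
\end{equation}
In particular $s\leq1$. We have $u\in\V(Q_{1/2})$, and we must show that
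$|Du(0,0)|\leq1$.

Below we measure parabolic closures of cylinders. This makes no difference for
$\mu\in L^1$, but will be useful in Section \ref{proof3}. Note that
$\pcl{Q_\varrho}\subset Q_\tau$ for $\varrho<\tau$. Since
$\int_{1/2}^1\varrho^{-N}d\varrho\geq1$, it follows from \eqref{small} that
\begin{equation}\label{small2}
\left(\fint_{Q_{1/2}}(|Du|+s)^{p-1}\dz\right)^{1/(p-1)}+|\mu|(\pcl{Q_{1/2}})
\leq2^N\delta\,.
\end{equation}
Define
\[
\gamma_j:=\frac{|\mu|(\pcl{Q_{r_j}})}{r_j^{N-1}}+\omega(r_j)+2^{-j}\delta\,.
\]
The intervals $(r_j,2r_j)$ are disjoint, so \eqref{small} also gives
\[
\sum_{j=0}^\infty\gamma_j\leq\frac{2^{N-1}}{\log2}\,{\bf I}_1^\mu(0,0;1)
+\frac1{\log2}\int_0^1\omega(\varrho)\,\frac{d\varrho}\varrho+2\delta
\leq2^{N+1}\delta\,.
\]
Finally, let
\[
E_0:=2^{N+1}c_0\delta\,,\qquad E_{j+1}:=c_1\gamma_j\,,\qquad
k_j:=\frac12+c_1\sum_{0\leq i<j}(E_i+\gamma_i)\,.
\]
By the choice of $\delta$ we have $c_1\sum_{j}(E_j+\gamma_j)\leq1/2$. Therefore
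\begin{equation}\label{sequences}
1/2\leq k_j\leq1\,,\qquad\gamma_j\leq1\,,\qquad E_j\leq1\,,\qquad E_j\to0\,.
\end{equation}

\subsection*{Step 2: Induction}
We claim that for every $j\geq0$ there is a function $g_j$ with
\begin{equation}\label{ind}
g_j\in\Lip_{k_j}(Q_{r_j})\qquad\text{and}\qquad[u-g_j]_{r_j}\leq E_j\,.
\end{equation}
For $j=0$ this follows from \eqref{small2} and Lemma \ref{start} with
$\gamma=2^{N+1}\delta$. Given $g_j$, rescale $u$ and $g_j$ from $Q_{r_j}$ to
$Q_1$ by \eqref{scaling} with $\lambda=1$. By \eqref{scaling2} and
\eqref{sequences}, Proposition \ref{step} applies with
$(k,E,\gamma)=(k_j,E_j,\gamma_j)$. Scaling the resulting function $v$ back, we
obtain $g_{j+1}$.

\subsection*{Step 3: Conclusion}
In the new variables, the standard cylinders that define the Lebesgue point have
become $P_\varrho:=B_\varrho\times(-\lambda^{p-2}\varrho^2,0)$. Fix $\theta>0$
with $P_\theta\subset Q_1$, and define on $Q_1$
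\[
\psi(x,t):=\kappa\int_0^\theta{\bf 1}_{P_\varrho}(x,t)\,d\varrho
=\kappa\Big(\theta-\max\big\{|x|,(\lambda^{2-p}|t|)^{1/2}\big\}\Big)_+\,,
\]
where $\kappa>0$ is chosen so that $\int_{Q_1}\psi\dz=1$. This function vanishes
on the lateral boundary of $Q_1$, and $|D\psi|\leq\kappa$. Let
$\psi_j(x,t):=r_j^{-N}\psi(x/r_j,t/r_j^2)$. Then, as $j\to\infty$,
\begin{equation}\label{leb}
\int_{Q_{r_j}}\psi_jDu\dz
=\kappa\int_0^\theta|P_\varrho|\left(\fint_{P_{\varrho r_j}}Du\dz\right)d\varrho
\longrightarrow Du(0,0)\,.
\end{equation}
On the other hand, an integration by parts, \eqref{ind} and $k_j\leq1$ give
\begin{equation}\label{final}
\left|\int_{Q_{r_j}}\psi_jDu\dz\right|
\leq\int_{Q_{r_j}}\big(\psi_j|Dg_j|+|u-g_j||D\psi_j|\big)\dz\leq1+\kappa E_j\,.
\end{equation}
Since $E_j\to0$, we conclude that $|Du(0,0)|\leq1$.\qed

\subsection{Proof of Theorem \ref{main2}}\label{proof2}
Here all cylinders have vertex $(x_0,t_0)$, and $c$ is the constant of Theorem
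\ref{main1}. Put
\[
A:=\fint_{Q_r}(|Du|+s+1)^{p-1}\dz\,,\qquad
\lambda:=2c\,{\bf I}_1^\mu(x_0,t_0;r)+(2c)^{p-1}A\,.
\]
We may assume that $\lambda$ is finite. As $\lambda\geq1$, we have
$Q_\varrho^\lambda\subset Q_\varrho$ for all $\varrho$. So the first term in
\eqref{hyp} is at most $\lambda/2$, and the second is at most
$c(\lambda^{p-2}A)^{1/(p-1)}\leq\lambda/2$. Theorem \ref{main1} gives
$|Du(x_0,t_0)|\leq\lambda$.\qed

\section{Proof of Theorem \ref{main3}}\label{proof3}

Let $u$ be a SOLA satisfying \eqref{hyp}, and let $u_h,\mu_h$ be its
approximations. Rescale all of them as in Step 1 of Section \ref{proof1}. Define
$\gamma_j,E_j,k_j$ as there, in terms of the limit measure $\mu$. Then
\eqref{small2} and \eqref{sequences} hold, with the same proofs.

Fix $j$. By \eqref{sola}, \eqref{small2} and the convergence $Du_h\to Du$ in
$L^{p-1}$, the function $u_h$ satisfies the hypothesis of Lemma \ref{start} with
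$\gamma=2^{N+1}\delta$ for all large $h$. Because of the term $2^{-i}\delta$ in
$\gamma_i$, for large $h$ we also have
\[
\frac{|\mu_h|(Q_{r_i})}{r_i^{N-1}}+\omega(r_i)\leq\gamma_i
\qquad\text{for }0\leq i<j\,.
\]
The induction of Step 2 thus applies to $u_h$ up to the index $j$, and so
\eqref{final} holds for $u_h$. Letting $h\to\infty$ we find
\[
\left|\int_{Q_{r_j}}\psi_jDu\dz\right|\leq1+\kappa E_j\,.
\]
Letting $j\to\infty$ and using \eqref{leb} proves Theorem \ref{main1} for $u$.
Theorem \ref{main2} follows from it as in Section \ref{proof2}.\qed

\end{document}
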